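\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Mp{M_{\rm P}}
\def\Ms{M_{\rm SUSY}}
\def\d{{\rm d}}

\begin{document}
\begin{titlepage}
\begin{center}

{\huge Why the TeV bound on supersymmetry breaking survives a change of shape of the extra dimensions\par}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\vspace{1cm}

\begin{abstract}
\noindent
The vacuum energy produced by bulk gravitational fluctuations after supersymmetry breaking is usually estimated by scaling arguments, or computed in special geometries. It is proved here that, for any number, shape and warping of the extra dimensions, the one-loop energy of the graviton and gravitino towers is negative and at least $m^4/(32\pi^2\ell^2)$ in magnitude. Here $m$ is the lowest gravitino mass, and $\ell$ grows at most logarithmically with the number of light Kaluza--Klein states. The proof applies whenever the two mass operators differ by a connection and a non-negative potential. For Scherk--Schwarz breaking on an arbitrarily warped circle, or across a reflection-symmetric space of any dimension, the optimal constant $\ell\simeq1.005$ is obtained. If this energy is not cancelled, the observed dark energy limits the supersymmetry breaking scale to about $6.4$ TeV in the latter cases, and to about $22$ TeV in any geometry with weakly coupled gravity.
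\end{abstract}
\end{center}
\end{titlepage}

\parskip 0.2cm

This paper turns the estimate behind Gasperini's TeV bound on supersymmetry breaking \cite{G1,G2} into an inequality with explicit constants, valid for an arbitrary internal geometry. We suppose that $i)$ space-time is a warped product of four flat dimensions and a compact space, and that $ii)$ the gravitino mass operator differs from that of the graviton only by a unitary connection and a non-negative potential. We then prove that the one-loop energy density $\rho_V$ of the two towers obeys
\beq
-\rho_V\ \geq\ \frac{\nu\,m^4}{64\pi^2\,\ell^2},
\label{main}
\eeq
where $m$ is the lowest mass of the gravitino tower, $\nu\geq2$ counts polarizations, and $\ell$ is a number that we shall determine. A bound on the breaking scale follows if $iii)$ this energy is not cancelled by other contributions. Two observations explain why such an inequality is needed.

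The first is that the TeV bound rests, at present, on a scaling law. If the energy density $\Ms^4$ of a brane is absorbed by the extra dimensions \cite{RS}, one expects bulk supersymmetry to be broken at $m\sim\Ms^2/\Mp$, with $\Mp$ the reduced Planck mass, and a residual energy $\rho_V\sim m^4$ to be left over \cite{G1,G2,old}. The same law has been obtained more recently from swampland conjectures, with free coefficients, and as one of several possible powers of $m$ \cite{AACLS} (see also \cite{BLS}).

The second is that this law presupposes a single length scale. A warped or anisotropic space can have a huge number of levels close to $m$. The vacuum energy is then a difference of two large sums, and nothing in the estimate prevents it from being far smaller than $m^4$. Exact values are known for particular spaces, notably flat ones \cite{flat}, and there are general bounds on Kaluza--Klein masses \cite{DDMT}. Unitarity has also been used to constrain the sign and the slope of the full potential of a Scherk--Schwarz circle, by an argument that does not extend to a generic internal manifold \cite{BPS}. We know of no earlier lower bound on the {\em size} of $\rho_V$ for a general geometry.

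Let us write the metric as
\beq
\d s^2=e^{2A(y)}\left(\eta_{\mu\nu}\d x^\mu\d x^\nu+g_{ij}\d y^i\d y^j\right),
\eeq
where $y$ spans a smooth, connected, closed manifold $X$ of dimension $n$, and $A=0$ at the position $y_b$ of our brane. Branes are treated as smooth sources of arbitrarily small thickness. We set $w=e^{(n+2)A}$, and use the measure $w\sqrt g\,\d^ny$ for all integrals, kernels and averages $\langle\cdots\rangle$ on $X$. If $V$ is the total volume and $M_D$ is the bulk Planck mass, then $\Mp^2=M_D^{n+2}V$. Whatever the sources, the squared masses of the tensor modes are the eigenvalues of the weighted Laplacian $H_B$ \cite{spin2}. Assumption $ii)$ says that those of the gravitino modes are the eigenvalues of $H_F$, where
\beq
H_B=-w^{-1}\nabla_i\,w\,\nabla^i,\qquad
H_F=-w^{-1}D_i\,w\,D^i+E,\qquad E\geq0 .
\label{ops}
\eeq
Here $D_i$ is a unitary connection on a bundle of rank $N$, and $E(y)$ is a Hermitian matrix. The lowest eigenvalue of $H_F$ is $m^2$, which we take to be positive.

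This assumption holds in two standard situations. In the {\em twisted} case the background is locally supersymmetric, with any warping, and supersymmetry is broken by a holonomy around non-contractible loops \cite{SS}. On the covering space each tensor mode has a gravitino partner of the same mass, and the two differ only in their periodicity. Hence $D_i$ is flat and $E=0$. In the {\em curved} case, which realizes the mechanism of \cite{G1}, we take $A=0$ and no flux couplings for the gravitino. Then $H_F$ is the square of the Dirac operator of $X$, and the Lichnerowicz formula gives $E=R/4$, with $R$ the scalar curvature of $X$. The time-time Einstein equation reads $R=2\varepsilon/M_D^{n+2}$, so that $E\geq0$ whenever the energy density $\varepsilon$ of the sources is non-negative.

We shall express the fact that the brane energy has been absorbed by the relation
\beq
\Ms^4\leq3\,m^2\Mp^2 .
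\label{off}
\eeq
In the twisted case this is an input. It is the usual condition for a flat vacuum of four-dimensional supergravity \cite{DZ}, in which $\Ms^4$ is one of the positive terms balanced by $3m^2\Mp^2$. In the curved case it can often be derived. Since $\varepsilon\geq0$ includes the brane, the integrated Einstein equation gives $\langle R\rangle\geq2\Ms^4/\Mp^2$. As $m^2\geq\min R/4$, Eq.~(\ref{off}) follows, for any $n$, if $\min R\geq\frac23\langle R\rangle$. For $n=2$ no uniformity is required. The space is then topologically a sphere, with $\langle R\rangle V=8\pi$, and B\"ar's inequality $m^2V\geq4\pi$, valid for every metric on the sphere \cite{Bar}, gives $m^2\geq\Ms^4/\Mp^2$.

As in \cite{G1,G2}, we consider $\nu$ bosonic polarizations governed by $H_B$, together with an equal number of fermionic ones. The two graviton helicities alone give $\nu=2$. In the proper-time representation their one-loop energy is
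\beq
\rho_V=-\frac{\nu}{32\pi^2}\int_{\Lambda^{-2}}^\infty\frac{\d t}{t^3}\left[Z_B(t)-Z_F(t)\right],
\label{rho}
\eeq
where $Z_B={\rm Tr}\,e^{-tH_B}$ and $Z_F=N^{-1}{\rm Tr}\,e^{-tH_F}$. In the twisted case the two operators are locally identical, the bracket vanishes exponentially as $t\to0$, and we can set $\Lambda=\infty$. In the curved case a cutoff is needed. We allow any $\Lambda\geq m$, which includes the choice made in \cite{G1} of a cutoff at the bulk breaking scale.

It is useful to introduce also the local functions
\beq
Z_B(t,y)=V\,e^{-tH_B}(y,y),\qquad Z_F(t,y)=\frac VN\,{\rm tr}\,e^{-tH_F}(y,y),
\eeq
whose averages over $X$ are the two traces. Inserted in Eq.~(\ref{rho}) they define an energy $\rho_V(y)$, in which each mode is weighted by its probability density at $y$, relative to that of the massless graviton. The total energy is $\langle\rho_V(y)\rangle$, while $\rho_V(y_b)$ is one precise way of evaluating the fluctuations at the brane position.

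Both the traces and the local functions have the following three properties:
\beq
Z_B(t)\geq1,\qquad Z_F(t)\leq Z_B(t),\qquad
Z_F(t)\leq e^{-m^2(t-s)}Z_F(s)\quad(t\geq s).
\label{three}
\eeq
The first holds because the massless graviton contributes $1$ and all other modes contribute positively. The third holds because no fermionic mode is lighter than $m$. The second is Kato's diamagnetic inequality \cite{HSU}. To recall its origin, let $\phi$ solve $(\partial_t+H_F)\phi=0$. Since $|\nabla|\phi||\leq|D\phi|$ and $E\geq0$, we have $(\partial_t+H_B)|\phi|\leq0$ in the weak sense. The maximum principle then gives $|e^{-tH_F}\phi|\leq e^{-tH_B}|\phi|$, so the matrix norm of the fermionic kernel never exceeds the bosonic kernel.

The integrand of Eq.~(\ref{rho}) therefore has a fixed sign, and short proper times cannot undo the effect of long ones. Suppose now that
\beq
Z_F(t)\leq q(m^2t)\,Z_B(t),
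\label{q}
\eeq
where $q(x)$ is continuous and integrable, equals $1$ for $x\leq1$, and is non-increasing. Then $Z_B-Z_F\geq(1-q)Z_B\geq1-q$. Discarding the region $t<m^{-2}$, and integrating by parts, we find
\beq
-\rho_V\geq\frac{\nu m^4}{32\pi^2}\int_1^\infty\frac{1-q}{x^3}\,\d x
=\frac{\nu m^4}{64\pi^2}\int_1^\infty\frac{-\d q}{x^2}.
\eeq
The measure $-\d q$ is a probability distribution, with mean $\int_0^\infty q\,\d x$, and $x^{-2}$ is convex. Jensen's inequality thus gives Eq.~(\ref{main}), with
\beq
\ell=\int_0^\infty q(x)\,\d x .
\label{ell}
\eeq

A suitable $q$ always exists. Fix any $s\geq m^{-2}$, and set $x_0=m^2s+\ln Z_B(s)\geq1$. For $m^2t\geq x_0$ we have $t\geq s$, and the three properties (\ref{three}) give
\beq
Z_F(t)\leq e^{-m^2(t-s)}Z_B(s)=e^{x_0-m^2t}\leq e^{x_0-m^2t}Z_B(t).
\eeq
We can then take $q=\min(1,e^{x_0-x})$. It follows that, {\em for every dimension, metric and warp factor, the inequality} (\ref{main}) {\em holds with}
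\beq
\ell=1+m^2s+\ln Z_B(s),\qquad s\geq m^{-2}.
\label{gen}
\eeq
The logarithm enters as it does in the classical bound on the mixing time of a Markov chain in terms of its spectral gap \cite{LP}. The whole geometry has been reduced to one number, $Z_B(s)$, and this number can be controlled in three ways.

The first way is to choose $s=m^{-2}$, which gives
\beq
\ell=2+\ln N_*,\qquad N_*={\rm Tr}\,e^{-H_B/m^2}.
\label{species}
\eeq
Here $N_*$ is a smooth count of the Kaluza--Klein gravitons with masses up to about $m$. Weak coupling of gravity at the energy $m$ requires $N_*$ not to exceed $\Mp^2/m^2$, in order of magnitude \cite{sp}. Even a space with $10^{57}$ light states can therefore weaken the bound by no more than a factor $\ell^2\simeq2\times10^4$.

The second way applies to $\rho_V(y_b)$, and uses a measurement. Let $\mu_j$ and $\psi_j$ be the masses and the normalized wave functions of the massive tensor modes. At a distance $r$ on the brane they change the Newtonian potential by the relative amount
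\beq
\delta(r)=\frac43\sum_jV|\psi_j(y_b)|^2e^{-\mu_jr}.
\eeq
From $s\mu^2\geq\mu r-r^2/4s$ we obtain $Z_B(s,y_b)\leq e^{r^2/4s}\left[1+\frac34\delta(r)\right]$. With $s=m^{-2}+r/2m$ we have $r^2/4s\leq mr/2$, and Eq.~(\ref{gen}) shows that we may take
\beq
\ell=2+mr+\ln\left[1+\tfrac34\,\delta(r)\right].
\label{newton}
\eeq
A test of the inverse-square law at a single distance thus replaces all knowledge of the bulk. This local version does not need compactness: the properties (\ref{three}) hold on any complete $X$ with finite $V$, with sums replaced by integrals. Nor does it need a strict gap. If the fermionic modes below $m$ carry a total weight $\epsilon<1$ in $Z_F(t,y_b)$ at $t=0$, then $Z_F(t)\leq\epsilon+e^{-m^2(t-s)}Z_B(s)$. The same steps give Eq.~(\ref{main}), with $\nu$ replaced by $(1-\epsilon)\nu$ and $\ell$ by $\ell-\ln(1-\epsilon)$.

The third way applies when $A=0$ and the sources obey the null energy condition. Contracting the Einstein equations with a null vector whose spatial part lies along $X$, we see that the Ricci tensor of $X$ is non-negative. By the theorem of Li and Yau \cite{LY}, every positive solution $u$ of the heat equation on such a space obeys $\partial_t\ln u\geq-n/2t$. Hence $t^aZ_B(t)$ is non-decreasing for any $a\geq n/2$, both locally and for the trace. Taking $a\geq\max(1,n/2)$ and $s=a/m^2$, we get, for $t\geq s$,
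\beq
Z_F(t)\leq e^{-m^2(t-s)}Z_B(s)\leq e^{-m^2(t-s)}(t/s)^aZ_B(t).
\eeq
This is Eq.~(\ref{q}), with $q=1$ for $x\leq a$ and $q=(x/a)^ae^{a-x}$ for $x\geq a$. It is a curved-space counterpart of Banaszczyk's estimate for Gaussian lattice sums \cite{Ban}. Eq.~(\ref{ell}) now gives
\beq
\ell=a+\int_0^\infty\left(1+\frac ua\right)^ae^{-u}\,\d u ,
\label{ricci}
\eeq
which depends on nothing but the dimension. In particular $\ell=3$ for $n\leq2$, $\ell=231/32$ for $n\leq8$, and $\ell=n/2+O(\sqrt n)$ at large $n$.

We next show that the best possible constant can be found in a large class of twisted models. Let $N=1$, and let the fermions acquire a phase $e^{i\theta}$, with $0<\theta\leq\pi$, on crossing a hypersurface $\Sigma_1$. We consider two possibilities. In the first, $X$ is a circle with any warp factor. In the second, $X$ has any dimension and consists of two mirror copies of a connected space $Y$, glued along two disjoint boundaries $\Sigma_0$ and $\Sigma_1$. The metric and the warp factor of $Y$ are arbitrary, apart from smoothness of the gluing. With $\Lambda=\infty$, Eq.~(\ref{rho}) becomes
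\beq
\rho_V=-\frac\nu2\int\frac{\d^4p}{(2\pi)^4}\ln{\cal R}(p),\qquad
{\cal R}(p)=\frac{\det(H_F+p^2)}{\det(H_B+p^2)} .
\label{det}
\eeq

Let us unwrap $X$ into an infinite periodic chain by cutting along $\Sigma_1$, and let $h$ be a smooth function on the chain that increases by $1$ in each period. For real $\kappa$, the operator $e^{-\kappa h}H_Be^{\kappa h}$ is a real elliptic operator on $X$. It has a simple real eigenvalue with a positive eigenfunction, and this eigenvalue is continuous in $\kappa$ and vanishes at $\kappa=0$ \cite{Pin}. Calling it $-p^2$, we obtain a positive solution $U=e^v$ of $(H_B+p^2)U=0$ on the chain, with $v$ increasing by $\kappa$ in each period.

In terms of $v$ the equation reads $p^2=|\nabla v|^2-H_Bv$. Since $\nabla v$ is single-valued on $X$, the last term has zero average, and $p^2=\langle|\nabla v|^2\rangle$. For $\kappa>0$ the function $e^{i\theta v/\kappa}$ has unit modulus and exactly the fermionic periodicity. Using it as a trial function for $H_F$ we find
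\beq
m^2\leq\frac{\theta^2}{\kappa^2}\langle|\nabla v|^2\rangle=\frac{\theta^2p^2}{\kappa^2}.
\label{kappa}
\eeq
In particular $p\to\infty$ as $\kappa\to\infty$. By continuity, every $p>0$ corresponds to some $\kappa$ with $0<\kappa\leq\theta p/m$.

We now claim that
\beq
{\cal R}(p)\geq\frac{\cosh\kappa-\cos\theta}{\cosh\kappa-1}
=1+\frac{\sin^2(\theta/2)}{\sinh^2(\kappa/2)} .
\label{hill}
\eeq
On a circle the monodromy matrix has unit determinant, so its eigenvalues are $e^{\pm\kappa}$. Eq.~(\ref{hill}) then holds as an equality, being the standard formula for the determinant of a periodic Sturm--Liouville problem \cite{BFK}.

For a doubled space, solve $(H_B+p^2)u=0$ in $Y$ with boundary values $f_0$ on $\Sigma_0$ and $f_1$ on $\Sigma_1$. The integral of $|\nabla u|^2+p^2|u|^2$ over $Y$ is a positive definite quadratic form in $(f_0,f_1)$. Its matrix, the Dirichlet-to-Neumann map, has diagonal blocks $P$, $Q$ and off-diagonal blocks $B$, $B^\dagger$. The latter have smooth kernels, because the two boundaries are disjoint. Adding the two copies of $Y$, with $f_1$ multiplied by $e^{i\theta/2}$ in one and by $e^{-i\theta/2}$ in the other, we get
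\beq
{\cal D}_\theta=2\begin{pmatrix}P&B\cos(\theta/2)\\ B^\dagger\cos(\theta/2)&Q\end{pmatrix}.
\eeq
The gluing formula \cite{BFK} states that $\det(H_F+p^2)$ is the product of $\det{\cal D}_\theta$, of the Dirichlet determinants of the two copies, and of a factor fixed by the local geometry at the cuts. Only the first factor depends on $\theta$, and $\theta=0$ gives the bosons. Taking a Schur complement,
\beq
{\cal R}(p)=\frac{\det\left[1-\cos^2(\theta/2)\,T\right]}{\det\left[1-T\right]},\qquad
T=P^{-1/2}BQ^{-1}B^\dagger P^{-1/2}.
\label{T}
\eeq
The operator $T$ is of trace class, and positivity of ${\cal D}_0$ places its eigenvalues in $[0,1)$. Each eigenvalue therefore contributes to ${\cal R}$ a factor of at least $1$. (An analogous positivity proves that mirror bodies attract in the Casimir effect \cite{KK}.)

One of these eigenvalues is supplied by $U$. Consider one period of the chain, centred on $\Sigma_0$. Let $f_0$ be the value of $U$ on $\Sigma_0$, and $e^{\pm\kappa/2}f_1$ its values on the two copies of $\Sigma_1$ at the ends. Continuity of the normal derivative across $\Sigma_0$ and $\Sigma_1$ requires
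\beq
Pf_0+\cosh(\kappa/2)\,Bf_1=0,\qquad Qf_1+\cosh(\kappa/2)\,B^\dagger f_0=0 .
\eeq
Thus $P^{1/2}f_0$ is an eigenvector of $T$, with eigenvalue $1/\cosh^2(\kappa/2)$. Keeping only its factor in Eq.~(\ref{T}) proves Eq.~(\ref{hill}).

We can now insert $\kappa\leq\theta p/m$ into Eq.~(\ref{hill}). The ratio $\sin(\theta/2)/\sinh(\theta p/2m)$ decreases on $0<\theta\leq\pi$, because $\sin(\theta/2)/\theta$ decreases and $\sinh(\theta p/2m)/\theta$ increases. Hence ${\cal R}(p)\geq\coth^2(\pi p/2m)$ at every momentum. Expanding the logarithm in Eq.~(\ref{det}), we arrive at
\beq
-\rho_V\geq\frac{\nu}{8\pi^2}\sum_{j\ {\rm odd}}\frac2j\int_0^\infty p^3e^{-j\pi p/m}\,\d p
=\frac{93\,\zeta(5)}{64\pi^6}\,\nu\,m^4 .
\label{sharp}
\eeq
The right-hand side is the familiar Casimir energy of a flat circle with antiperiodic fermions, for which all the above inequalities are equalities. So {\em at fixed gravitino mass, no warped circle and no doubled space has a smaller $|\rho_V|$ than the flat antiperiodic circle}. In the notation of Eq.~(\ref{main}), the optimal constant for this class is $\ell=\pi^2/\sqrt{93\,\zeta(5)}\simeq1.005$.

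One may ask whether some fixed $\ell$ works for all spaces. The answer is no, and the linear growth with $n$ in Eq.~(\ref{ricci}) is of the correct order. Take a flat torus $\mathbb R^n/{\cal L}$ of unit volume, with $n\geq2$, and with fermionic phases $e^{2\pi ik\cdot z}$ for $z\in{\cal L}$. Then $m$ is $2\pi$ times the distance from $k$ to the dual lattice, and Poisson summation gives
\beq
-\rho_V=\frac{\nu\,\Gamma(n/2+2)}{2\pi^{n/2+2}}\sum_{z\neq0}\frac{1-\cos(2\pi k\cdot z)}{|z|^{n+4}} .
\eeq
Let $b$ be the radius of the ball of volume $1/2$. Such balls, centred on the dual lattice, cannot cover $\mathbb R^n$, so we can always choose $k$ with $m\geq2\pi b$. Consider then the function equal to $1$ for $|z|<b$ and to $(4/n)(b/|z|)^{n+4}$ elsewhere, whose integral is $1$. By Siegel's mean value theorem \cite{Sie}, its sum over the non-zero lattice vectors also has average $1$ over all lattices of unit volume. For some lattice the sum is therefore at most $1$. This lattice has no non-zero vector shorter than $b$, since vectors come in pairs $\pm z$, and it obeys $\sum_{z\neq0}|z|^{-n-4}\leq nb^{-n-4}/4$. Using $b^{-n}=2\pi^{n/2}/\Gamma(n/2+1)$, and $b^2\simeq n/(2\pi e)$ at large $n$, we obtain
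\beq
\frac{|\rho_V|}{m^4}\leq\frac{\nu\,n(n+2)}{64\pi^6b^8}\simeq\frac{\nu}{64\pi^2}\left(\frac{4e^2}{n}\right)^2 .
\eeq

Two conclusions follow. The scaling law $|\rho_V|\sim m^4$ cannot hold as a lower bound with a coefficient independent of the geometry. However, it can fail by no more than the square of the logarithm of the number of light states. Under our assumptions, then, the steeper powers of $m$ contemplated in \cite{AACLS} cannot be produced by the shape of the bulk, and would need a cancellation against some other contribution.

We come finally to the breaking scale. By assumption $iii)$, $|\rho_V|$ should not exceed the observed value $\rho_{\rm obs}\simeq(2.3\,{\rm meV})^4$ \cite{Pl}. Combining Eqs.~(\ref{main}) and (\ref{off}), with $\Mp=2.435\times10^{18}$ GeV, we get
\beq
m\leq9.7\,{\rm meV}\;\ell^{1/2}\left(\frac2\nu\right)^{1/4},\qquad
\Ms\leq6.4\,{\rm TeV}\;\ell^{1/4}\left(\frac2\nu\right)^{1/8}.
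\label{final}
\eeq
For the most conservative choice, $\nu=2$, the rounded limits are as follows.

\begin{center}
\begin{tabular}{lcccc}
\hline
Internal space & Eq. & $\ell$ & $m$ (meV) & $\Ms$ (TeV)\\
\hline
twisted circle or doubled space & (\ref{sharp}) & 1.005 & 9.7 & 6.4\\
unwarped, null energy condition, $n\leq2$ & (\ref{ricci}) & 3 & 17 & 8.4\\
unwarped, null energy condition, $n\leq8$ & (\ref{ricci}) & 7.22 & 26 & 10.5\\
arbitrary, energy at the brane & (\ref{newton}) & 29 & 52 & 15\\
arbitrary, total energy & (\ref{species}) & 133 & 112 & 22\\
\hline
\end{tabular}
\end{center}

\noindent
In the fourth line we apply $iii)$ to $\rho_V(y_b)$, and adopt $\delta\leq1$ at $r=0.1$ mm. This is a cautious reading of the torsion-balance data, which agree with Newton's law down to $52\,\mu$m \cite{Lee}, provided no repulsive force hides the deviation. In the fifth line we use $N_*\leq\Mp^2/m^2$. In both lines $m^2/\ell$ increases with $m$, and $\ell$ is quoted at the largest allowed mass. For comparison, the estimate of \cite{G1}, with its unknown coefficient set to one and the same inputs, gives $2.4$ TeV.

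The inequalities for $\rho_V$ are theorems about the operators (\ref{ops}), whereas the limits (\ref{final}) also rely on Eq.~(\ref{off}) and on assumption $iii)$. That assumption is shared with \cite{G1}, and we have not proved it. Other bulk fields may contribute with the opposite sign, and some positive term must be present, since $\rho_V<0$ cannot itself be the dark energy. In the curved case, moreover, $\rho_V$ contains cutoff-dependent local terms, and the limits suppose that these are not absorbed in their turn. The twisted case is free of this ambiguity. Assumption $ii)$ can also fail, for example when fluxes or negative energy densities give $E$ a negative eigenvalue.

The result is nevertheless insensitive to a moderate cancellation: allowing $|\rho_V|$ to be a hundred times $\rho_{\rm obs}$ raises the limit on $\Ms$, at fixed $\ell$, by less than a factor of two. Evidence for a breaking scale much above $20$ TeV, or for a lightest gravitino much heavier than $0.1$ eV, could therefore not be accommodated by adding, stretching or warping extra dimensions. It would require a precise cancellation, or a bulk outside the class considered here.

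\end{document}
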